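# Forecasting space-time variability with rational recursions: guaranteed errors in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear forecasting technique with a proved error bound is presented for fields reduced to empirical orthogonal function (EOF) amplitudes. Two matrix recursions replace the genetic search for delay equations. Suppose that some ratio of polynomials with $D$ coefficients predicts an amplitude with conditional mean square error at most $\sigma^2$. Then the first $T$ forecasts have mean square error at most $\sigma^2+16\sigma\sqrt{G/T}+35G/T$, where $G$ is $D$ times a logarithm. The cost is polynomial, and no stationarity, mixing or identifiability is assumed. The denominator may change sign, and its small values enter only through the logarithm. Lower bounds in the statistical query model match the dependence on $T$. They also exhibit equations that the technique learns in polynomial time, while a search guided only by squared-error fitness of polynomial accuracy needs exponentially many evaluations.

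## 1. Introduction

When the dynamics or the initial state of an ocean basin are poorly known, forecasts can be built from the observed record. *Álvarez et al.* [1999] did this for the sea surface temperature (SST) of the Alboran Sea. They reduced satellite images to three EOF amplitudes. Following *Szpiro* [1997], they then let a genetic algorithm search for a delay equation for each amplitude, with the four arithmetic operations as symbols and the squared error as fitness. The technique was supported by its skill on three later months, without a guarantee that the search finds a good equation.

Such a search, now called symbolic regression, is NP-hard in general [*Virgolin and Pissis*, 2022]. Recent theory bounds the generalization error of a formula once it has been found. The bound of *Nomura et al.* [2026] assumes independent samples and grows linearly with the sensitivity of the formula to its constants, which division can make enormous. Efficient methods with finite-time guarantees exist for generalized linear and linearly parameterized dynamics [*Foster et al.*, 2020; *Musavi et al.*, 2026], but these classes have no unknown denominator.

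The closest work is on the identification of rational models. There the equation is multiplied by its denominator and the resulting noise bias is subtracted [*Zhu and Billings*, 1991]. *Mu et al.* [2017] obtained a globally consistent estimator in this way. Their result is asymptotic and concerns the coefficients, which must therefore be identifiable from the record.

The aim of this Letter is to forecast with a guarantee at every record length, whether or not the equation can be identified. To my knowledge, it gives the first polynomial-time forecaster for noisy rational equations whose error bound holds for arbitrary inputs and depends only logarithmically on the conditioning of the denominator.

Section 2 describes the technique and Section 3 the assumptions on the data. The upper and lower bounds are stated in Section 4, and Section 5 discusses their scope. The proofs are in the Appendices.

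## 2. Nonlinear forecasting of two-dimensional fields with rational recursions

Fix a mean field $\bar I$ and orthonormal EOFs $E_1,\dots,E_r$, for instance from an initial part of the record. Write each later image as
$$I(t)=\bar I+\sum_j A_j(t)E_j+I_\perp(t),$$
with units chosen so that $|A_j(t)|\le1$. Forecasts $p_j(t)$ of the amplitudes give the field $\hat I(t)=\bar I+\sum_jp_j(t)E_j$, and
$$\|I(t)-\hat I(t)\|^2=\sum_j\big(A_j(t)-p_j(t)\big)^2+\|I_\perp(t)\|^2. \tag{1}$$
It is therefore enough to treat one amplitude, denoted $y_t$. Let $x_t\in\mathbb R^m$ be its predictors, which may be its own past values or those of other amplitudes.

Every formula built from $+,-,\times,/$ is a ratio $P/Q$ of polynomials. Choose the monomials allowed in $P$ and in $Q$, including the constant one, and collect all coefficients in $\theta\in\mathbb R^D$. There are then known vectors $u_t\ne0$ and $v_t$ such that
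$$P(x_t)=\theta\cdot v_t,\qquad Q(x_t)=\theta\cdot u_t .$$
For example, the equation of *Álvarez et al.* [1999] for the first amplitude has six delays, a quadratic numerator and the denominator $9.3-A_1(t-1)-3.78A_1(t-2)$. All equations of these degrees are covered by $D=28+7=35$.

**First recursion.** The parameters are a trial noise level $0<\nu\le1$ and a step $0<\eta\le1/8$. Start from the identity matrix $V_0$. At time $t$ compute
$$a_t=u_t^{\top}V_{t-1}^{-1}u_t,\qquad \hat y_t=\frac{u_t^{\top}V_{t-1}^{-1}v_t}{a_t}, \tag{2}$$
and issue $\hat y_t$ clipped to $[-1,1]$. After observing $y_t$, put $z_t=y_tu_t-v_t$ and
$$V_t=V_{t-1}+\frac{\eta}{a_t}\big(z_tz_t^{\top}-\nu^2u_tu_t^{\top}\big). \tag{3}$$

The subtracted term is the classical bias correction, and weighting by an estimated denominator goes back to *Sanathanan and Koerner* [1963]. What is new here is that both the weight and the forecast are taken from the whole matrix $V_{t-1}^{-1}$, so that no coefficient vector is ever selected. This keeps $V_t$ positive definite and gives an exact relation between its determinant and the forecast errors. Determinants play a similar role in online linear regression [*Azoury and Warmuth*, 2001].

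**Second recursion.** Start from the identity matrix $B_0$ and $b_0=0$. At time $t$ consider the affine function
$$S_t(p)=(v_t-pu_t)^{\top}B_{t-1}^{-1}b_{t-1}.$$
Issue a zero $\tilde y_t$ of $S_t$ in $[-1,1]$. If there is none, let $\tilde y_t=\pm1$ be the sign of $S_t$ on that interval. With $\phi_t=v_t-\tilde y_tu_t$, update
$$B_t=B_{t-1}+\phi_t\phi_t^{\top},\qquad b_t=b_{t-1}+(y_t-\tilde y_t)\phi_t .$$
This is an instance of defensive forecasting [*Vovk et al.*, 2005; see also *Noarov and Roth*, 2026]. It exploits a positive denominator, as *Hardt et al.* [2018] did for linear systems.

**Combined forecast.** For a record of length $T\ge2$, let $n=\lceil\sqrt T\,\rceil$ and $J=\lceil\log_2n\rceil$. Run the second recursion, together with one copy of the first for each pair
$$\nu\in\{1/n,2/n,\dots,1\},\qquad \eta\in\{2^{-3},\dots,2^{-J-2}\}.$$
The forecast $p_t$ is the average of these $N=nJ+1$ forecasts, with weights proportional to $\exp(-\tfrac18\times\text{past sum of squared errors})$ [*Cesa-Bianchi and Lugosi*, 2006].

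Rank-one updates of the inverses give a cost of $O(D^2\sqrt T\log T)$ arithmetic operations per time step. No noise level has to be supplied, and no forecast uses later data.

## 3. Data

The results concern any record with $|y_t|\le1$. Let $(\mathcal F_t)$ be a filtration such that $u_t$ and $v_t$ are $\mathcal F_{t-1}$-measurable and $y_t$ is $\mathcal F_t$-measurable. Deterministic records, chaotic or not, are included. The proofs use only $u_t\neq0$ and $D\ge2$, so functions other than monomials may be used.

A reference equation is a fixed vector $\theta$ with $|\theta|\le1$ such that $Q_t=\theta\cdot u_t\ne0$ almost surely for $t\le T$. It is unknown to the forecaster. Its forecast and conditional mean square error are
$$f_t=\frac{\theta\cdot v_t}{Q_t},\qquad s_t^2=\mathrm E\big[(y_t-f_t)^2\mid\mathcal F_{t-1}\big].$$
The residual $y_t-f_t$ need not have zero mean, so it may include model error and the effect of neglected modes. The complexity of the reference equation is measured by
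$$K=\sum_{t=1}^T\frac{|u_t|^2+|v_t|^2}{Q_t^2},\qquad G=D\big[1+\mathrm E\log(1+K)\big]. \tag{4}$$
Note that $K\ge T$, because $|Q_t|\le|u_t|$.

## 4. Results

**Theorem 1.** *The combined forecast has the following properties for every reference equation.*

*(a) For every $\sigma\in[0,1]$,*
$$\mathrm E\sum_{t=1}^T(y_t-p_t)^2\le\sigma^2T+16\sigma\sqrt{GT}+35G+2D\,\mathrm E\sum_{t=1}^T(s_t^2-\sigma^2)_+ . \tag{5}$$

*(b) If $f_t=\mathrm E[y_t\mid\mathcal F_{t-1}]$ and $1/\rho\le Q_t\le1$ for all $t$, then*
$$\mathrm E\sum_{t=1}^T(p_t-f_t)^2\le8\rho G. \tag{6}$$

The last term of (5) vanishes when $s_t\le\sigma$. Suppose in particular that the equation is the conditional mean and that the noise has constant conditional variance $\sigma^2$. The excess error $T^{-1}\mathrm E\sum_t(p_t-f_t)^2$ over the best possible forecast is then at most
$$\min\left\{16\sigma\sqrt{\frac GT}+\frac{35G}T,\ \ \frac{8\rho G}T\right\}, \tag{7}$$
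where $\rho=\infty$ if the denominator condition in (b) fails.

Because the denominator enters (5) only through a logarithm, it can be eliminated in favor of the number of digits in the data.

**Corollary.** *Let the amplitudes be multiples of $1/M$ for a positive integer $M$, and let the predictors be $m$ past amplitude values. Suppose that amplitude $j$ is predicted with conditional mean square error at most $\sigma_j^2\le1$ by an arithmetic formula with at most $k$ operands. Suppose that its constants are multiples of $1/M$ of modulus at most $M$, and that it never divides by zero on the record. Use all monomials of degree at most $k$, and put*
$$D=2\binom{m+k}{m},\qquad G_0=D\big[2+\log(DT)+4k\log(M+1)\big].$$
*Then*
$$\frac1T\,\mathrm E\sum_t\|I(t)-\hat I(t)\|^2\le\frac1T\,\mathrm E\sum_t\|I_\perp(t)\|^2+\sum_{j=1}^r\left(\sigma_j^2+16\sigma_j\sqrt{\frac{G_0}T}+\frac{35G_0}T\right).$$

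For a fixed embedding dimension $m$, the cost and the required record length are thus polynomial in the length of the formula, although the number of formulas is exponential. For fixed degrees they are polynomial in $m$.

It remains to ask whether a genetic search could do as well, and whether the two rates in (7) can be improved. Let the pairs $(x_t,y_t)$ be independent copies of $(x,y)$, and let $f(x)=\mathrm E[y\mid x]$. Consider two ways of consulting the data with accuracy $\tau$.

- A *fitness evaluation* submits a candidate $h(x)$ with values in $[-1,1]$. It receives a number within $\tau$ of $\mathrm E(y-h(x))^2$.
- A *statistical query* submits any $q(x,y)$ with values in $[-1,1]$. It receives a number within $\tau$ of $\mathrm E\,q(x,y)$ [*Kearns*, 1998].

The first models selection by squared error, with arbitrary rules of mutation and crossover [cf. *Feldman*, 2008]. In both, $\tau=T^{-1/2}$ represents the sampling error of a record of length $T$. The excess error of a final answer $h$ is $\mathrm E(h(x)-f(x))^2$.

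**Theorem 2.** *For every integer $c\ge1$ there is $\gamma>0$ with the following property. Let $m\ge1/\gamma$, $1/\gamma\le\rho\le m^c$ and $m^{-c}\le\tau\le1$. Take any algorithm, possibly randomized, that makes at most $e^{\sqrt m/5}$ requests. Then there are a law of $(x,y)$ and admissible replies for which, with probability at least $1/2$, its excess error is at least*

1. *$\gamma\min\{1,\rho\tau^2\}$ if it uses fitness evaluations, with noise independent of $x$;*
2. *$\gamma\min\{\tau,\rho\tau^2\}$ if it uses statistical queries, with noise independent of $x$;*
3. *$\gamma\min\{1,\rho\tau^2\}$ if it uses statistical queries and the noise variance may depend on $x$.*

*In each case $f$ is a formula of $O(m)$ symbols with linear numerator and quadratic denominator. It satisfies the hypotheses of Theorem 1(b), with $G=O_c(m^2\log(mT))$.*

The first statement separates the two techniques. For $\rho=\tau^{-2}$, a fitness-guided search keeps an excess error of at least $\gamma$ after $e^{\sqrt m/5}$ evaluations, and $\tau$ may be any fixed negative power of $m$. For the same law, (7) falls below $\gamma/2$ after $O_c(m^2\log m)$ observations. By convexity, the average of the $T$ forecasting rules is a single function $h$ that obeys the same bound in expectation.

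With $\tau=T^{-1/2}$, the second statement gives the order $\min\{T^{-1/2},\rho/T\}$. This agrees with (7) up to a factor $O_c(G)$, so both rates and their crossover are matched in this model. The third statement shows that, in the same model, the uniform bound $\sigma^2$ in (5) cannot be replaced by the average noise variance. The proof uses the hidden-direction method of *Diakonikolas et al.* [2017]. A comparable quadratic loss is known for halfspaces with label noise [*Diakonikolas et al.*, 2023].

Finally, the logarithm in (4) is needed by every forecaster, whatever its cost.

**Proposition.** *Let $D\ge2$, let $n\ge\log D$ be an integer and let $T=(D-1)n$. For every forecaster there are a record $(u_t,v_t,y_t)$ and a reference equation with $s_t\le\sigma=1/2$ such that $\mathrm E\sum_t(y_t-p_t)^2\ge\sigma^2T+c_0G$. Here $c_0>0$ is an absolute constant.*

## 5. Conclusion

The search for arithmetic delay equations in EOF forecasting can be replaced by deterministic recursions with an explicit error bound. The bound holds without assumptions on how the system explores its state space, and it survives nearly vanishing denominators.

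The results are theoretical. The technique has not been run on SST data, and the bounds are not informative for a record as short as the 68 Alboran images. The output is a forecast, not a short formula, and $D$ grows exponentially if the degree and the number of predictors grow together. Theorem 2 is a worst-case statement about algorithms that see only approximate averages, with predictors that are external to the forecast amplitude. It does not cover methods that inspect individual observations, and it leaves open the best dependence on $D$ in (7).

## Appendix A: Proofs of the error bounds

### A1. The first recursion

Fix $\nu$ and $\eta$. If $V_{t-1}$ is positive definite, the Cauchy–Schwarz inequality gives
$$(w\cdot u_t)^2\le a_t\,w^{\top}V_{t-1}w\qquad\text{for all }w. \tag{A1}$$
Hence $V_t\succeq(1-\eta\nu^2)V_{t-1}$, and by induction every $V_t$ is positive definite.

*Errors increase the determinant.* Put $e_t=y_t-\hat y_t$ and $c_t=v_t^{\top}V_{t-1}^{-1}v_t/a_t-\hat y_t^2$. Cauchy–Schwarz gives $c_t\ge0$. From (2),
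$$z_t^{\top}V_{t-1}^{-1}z_t=a_t(e_t^2+c_t),\qquad z_t^{\top}V_{t-1}^{-1}u_t=a_te_t .$$
The matrix determinant lemma applied to (3) gives
$$\frac{\det V_t}{\det V_{t-1}}=\det\begin{pmatrix}1+\eta(e_t^2+c_t)&\eta e_t\\-\eta\nu^2e_t&1-\eta\nu^2\end{pmatrix}=(1-\eta\nu^2)(1+\eta c_t)+\eta e_t^2 .$$
Let $\ell_t\le\min\{4,e_t^2\}$ be the squared error after clipping. The ratio above is at least $1+\eta(\ell_t-\nu^2)$. Now $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, and
$$(\ell_t-\nu^2)^2\le4\ell_t+\nu^2=4(\ell_t-\nu^2)+5\nu^2 .$$
With $R=\sum_t(\ell_t-\nu^2)$, summation yields
$$\eta(1-4\eta)R\le\log\det V_T+5\eta^2\nu^2T. \tag{A2}$$

*A good equation limits the determinant.* Let $U_t=\theta^{\top}V_t\theta>0$. Since $\theta\cdot z_t=Q_t(y_t-f_t)$,
$$U_t=U_{t-1}\Big[1+\eta\alpha_t\big((y_t-f_t)^2-\nu^2\big)\Big],\qquad \alpha_t=\frac{Q_t^2}{a_tU_{t-1}} .$$
The factor $\alpha_t$ is $\mathcal F_{t-1}$-measurable, and $0<\alpha_t\le1$ by (A1). Put
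$$X_t=\prod_{i\le t}\big[1+\eta(s_i^2-\nu^2)_+\big].$$
Then $U_t/X_t$ is a nonnegative supermartingale starting at $|\theta|^2\le1$. Let $Z=\max\{1,\max_tU_t/X_t\}$. Ville's maximal inequality gives $\Pr(Z>e^x)\le e^{-x}$ for $x\ge0$, so $\mathrm E\log Z\le1$.

The inequality $\alpha_t\le1$ also bounds the weights, since $1/a_t\le U_{t-1}/Q_t^2\le ZX_T/Q_t^2$. As $|z_t|^2\le2(|u_t|^2+|v_t|^2)$,
$$\operatorname{tr}V_T\le D+2\eta KZX_T .$$
The arithmetic–geometric mean inequality and $ZX_T\ge1$ give
$$\log\det V_T\le D\big[\log(1+K)+\log Z+\log X_T\big].$$
Take expectations in (A2) and use $1-4\eta\ge1/2$. The result is
$$\mathrm ER\le\frac{2G}\eta+10\eta\nu^2T+2D\,\mathrm E\sum_t(s_t^2-\nu^2)_+ . \tag{A3}$$

*Choice of parameters.* Let $\nu$ be the smallest grid value with $\nu\ge\sigma$, so that $\nu\le\sigma+T^{-1/2}$. Let $\eta_*=\sqrt{G/(5\nu^2T)}$. This exceeds the smallest step in the grid, which is at most $1/(4\sqrt T)$.

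If $\eta_*\ge1/8$, take $\eta=1/8$. Otherwise take the grid step in $(\eta_*/2,\eta_*]$. In both cases the first two terms of (A3) sum to at most $14\nu\sqrt{GT}+16G$. Using $\nu^2T\le\sigma^2T+2\sigma\sqrt T+1$ and $G\ge1$, this copy satisfies
$$\mathrm E\sum_t\ell_t\le\sigma^2T+16\sigma\sqrt{GT}+31G+2D\,\mathrm E\sum_t(s_t^2-\sigma^2)_+ . \tag{A4}$$

### A2. The second recursion

Put $e_t=y_t-\tilde y_t$, so that $|e_t|\le2$. The choice of $\tilde y_t$ ensures $e_tS_t(\tilde y_t)\le0$. Let $\omega_t=\phi_t^{\top}B_{t-1}^{-1}\phi_t$. Since $B_t^{-1}\phi_t=B_{t-1}^{-1}\phi_t/(1+\omega_t)$ and $B_t^{-1}\preceq B_{t-1}^{-1}$,
$$b_t^{\top}B_t^{-1}b_t-b_{t-1}^{\top}B_{t-1}^{-1}b_{t-1}\le\frac{2e_tS_t(\tilde y_t)+e_t^2\omega_t}{1+\omega_t}\le4\log(1+\omega_t).$$
Because $1+\omega_t=\det B_t/\det B_{t-1}$, it follows that $b_T^{\top}B_T^{-1}b_T\le4\log\det B_T$.

Assume the hypotheses of (b). Then $\operatorname{tr}B_T\le D+2K$, so $\mathrm E\log\det B_T\le G-D$. Also $\theta\cdot\phi_t=Q_t(f_t-\tilde y_t)$. Conditioning on $\mathcal F_{t-1}$ shows that
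$$Y:=\mathrm E\sum_tQ_t(f_t-\tilde y_t)^2=\mathrm E\,\theta\cdot b_T .$$
This quantity is finite, and $Q_t^2\le Q_t$ gives $\mathrm E\,\theta^{\top}B_T\theta\le1+Y$. Hence
$$Y\le\tfrac12\mathrm E\,\theta^{\top}B_T\theta+\tfrac12\mathrm E\,b_T^{\top}B_T^{-1}b_T\le\tfrac12(1+Y)+2(G-D).$$
Thus $Y\le4G$, and
$$\mathrm E\sum_t(f_t-\tilde y_t)^2\le4\rho G. \tag{A5}$$

### A3. The combined forecast

For $|y|\le1$, the function $p\mapsto e^{-(y-p)^2/8}$ is concave on $[-1,1]$. The sum of the unnormalized weights starts at $N$, and at step $t$ it is therefore multiplied by at most $e^{-(y_t-p_t)^2/8}$. Comparing the final sum with any single weight shows that the total squared error of $p_t$ exceeds that of any one recursion by at most $8\log N$.

Now $N\le n^2+1\le2T+3\le e(T+1)$. Since $K\ge T$ and $D\ge2$, this gives $8\log N\le4G$. Adding it to (A4) proves (5).

Under (b), every bounded $\mathcal F_{t-1}$-measurable forecast $p$ satisfies $\mathrm E(y_t-p)^2=\mathrm E(y_t-f_t)^2+\mathrm E(p-f_t)^2$. Hence (A5) gives the bound $4\rho G+4G\le8\rho G$, which is (6). ∎

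### A4. The Corollary

Represent an operand $o$ by the pair $(P,Q)=(o,1)$. Represent sums and differences, products and quotients by
$$(P_1Q_2\pm P_2Q_1,\ Q_1Q_2),\qquad(P_1P_2,\ Q_1Q_2),\qquad(P_1Q_2,\ Q_1P_2).$$
Induction on the formula gives three facts for at most $k$ operands.

- Both polynomials have degree at most $k$.
- The sum of the moduli of all their coefficients is at most $(M+1)^k$, because this sum is submultiplicative under the three rules.
- On the record, their values are multiples of $M^{-k}$, and $Q\ne0$.

Divide the coefficients by $(M+1)^k$ to obtain $\theta$. Then $|\theta|\le1$ and $|Q_t|\ge(M+1)^{-2k}$. Also $|u_t|^2+|v_t|^2\le D$. Therefore $K\le DT(M+1)^{4k}$ and $G\le G_0$. Apply (5) to each amplitude and insert the results in (1). ∎

## Appendix B: Proofs of the lower bounds

### B1. Theorem 2

Constants $C,C_1,C_2$ depend only on $c$, and $m$ and $\rho$ are taken large enough in terms of $c$. Inner products and norms refer to the standard Gaussian measure.

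*A one-dimensional law.* Let $d=20c+1$. The $d$ nodes of Gauss–Hermite quadrature for the standard normal law are symmetric and include $0$. Let $S=Z+\delta U$, where $Z$ is supported on these nodes and $U$ is independent and uniform on $[-1,1]$. Choose the weights of $Z$ so that $S$ has the standard normal moments of orders $0,\dots,d-1$.

These conditions determine the moments of $Z$ by a triangular system, and then its weights by a Vandermonde system. The solution is unique, hence symmetric. It tends to the positive quadrature weights as $\delta\to0$. For small $\delta$ the weights are therefore positive and bounded away from zero.

Let $\lambda$ be the density of $S$ relative to the standard normal law. The variable $S$ is bounded uniformly in $\delta$, and its ordinary density is at most $1/(2\delta)$. Thus $\|\lambda\|^2=\mathrm E\lambda(S)\le C/\delta$. Define
$$g(s)=\frac{2\delta s}{\delta^2+s^2},\qquad\beta=\mathrm E\,g(S)^2 .$$
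Then $|g|\le1$. On the event $Z=0$ we have $g(S)=2U/(1+U^2)$, so $\beta\ge1/C$.

Let $H_i$ be the orthonormal Hermite polynomials. The coefficients of $\lambda-1$ of order $i<d$ vanish by construction. Those of $g\lambda$ are small. Indeed, write $H_i(s)=H_i(0)+s\,r_i(s)$ with $r_i$ a polynomial. Symmetry gives $\mathrm E\,g(S)=0$, and $|s\,g(s)|\le2\delta$, so
$$|\mathrm E\,g(S)H_i(S)|\le2\delta\,\mathrm E|r_i(S)|\le C\delta\qquad(i<d). \tag{B1}$$

*The equations.* For a unit vector $w\in\mathbb R^m$, write $F_w(x)=F(w\cdot x)$. Let $x$ have density $\lambda_w$ relative to the standard Gaussian law, and let $f=\varepsilon g_w$ with $0<\varepsilon\le1/2$.

In cases 1 and 2, take $y=f(x)+\xi$, where $\xi$ is independent with density $\psi(y)=2\cos^2\pi y$ on $[-\frac12,\frac12]$. In case 3, take $y=\pm1$ with conditional mean $f(x)$. In all cases $|y|\le1$.

Write $f=P/Q$ with
$$P=2\varepsilon\delta\,(w\cdot x)/C_1^2,\qquad Q=\big(\delta^2+(w\cdot x)^2\big)/C_1^2 .$$
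The coefficient vector of $(w\cdot x)^2$ has norm at most $\sqrt2$, and $w\cdot x$ is bounded. A large enough $C_1\ge1$ thus ensures $|\theta|\le1$ and $Q\le1$. Set $\delta=C_1\rho^{-1/2}$, so that $Q\ge1/\rho$ and $\delta\ge m^{-c/2}$. Here $D=O(m^2)$ and $\mathrm EK\le C\rho^2m^2T$. Jensen's inequality gives the stated bound on $G$.

*Most directions are invisible.* For independent random vectors in $\{\pm m^{-1/2}\}^m$, Hoeffding's inequality gives $\Pr(|w\cdot w'|>m^{-1/4})\le2e^{-\sqrt m/2}$. By a union bound there is a set $W$ of $\lfloor e^{\sqrt m/4}\rfloor$ unit vectors whose pairwise products have modulus at most $m^{-1/4}$.

If $F$ has Hermite coefficients $F_i$, then $\langle F_w,F_{w'}\rangle=\sum_iF_i^2(w\cdot w')^i$. For $F=\lambda-1$ or $F=g\lambda$ and distinct $w,w'\in W$, the terms with $i\ge d$ contribute at most $Cm^{-d/4}/\delta\le m^{-4c}$. With (B1), the pairwise products are thus bounded in modulus by $\kappa=m^{-4c}$ for $\lambda-1$, and by $\kappa=C\delta^2$ for $g\lambda$.

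Let $|q(x)|\le1$ and $\omega^2\ge2\kappa$. Suppose that $N'$ directions have $|\langle q,F_w\rangle|>\omega$. Summing these $F_w$ with the appropriate signs and applying Cauchy–Schwarz gives
$$N'^2\omega^2\le N'\|F\|^2+N'^2\kappa,\qquad\text{so}\qquad N'\le2\|F\|^2/\omega^2 .$$
Take $\omega=\tau/3$ for $\lambda-1$, and $\omega=C_2\delta$ for $g\lambda$. It follows that, for each such $q$, all but $2m^{3c}$ directions in $W$ satisfy
$$|\langle q,\lambda_w-1\rangle|\le\tau/3,\qquad|\langle q,(g\lambda)_w\rangle|\le C_2\delta . \tag{B2}$$

*Replies that do not depend on $w$.* In cases 1 and 3, put $\varepsilon=\min\{\frac12,\tau/(12C_2\delta)\}$. In case 2, take the minimum of this number and $\sqrt{\tau/(12\pi)}$.

In case 1, the fitness of $h$ is
$$\mathrm E\xi^2+\varepsilon^2\beta+\langle h^2,\lambda_w\rangle-2\varepsilon\langle h,(g\lambda)_w\rangle .$$
Reply with $\mathrm E\xi^2+\varepsilon^2\beta+\langle h^2,1\rangle$. This is within $\tau$ whenever (B2) holds for $h^2$ and $h$.

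In case 2, we have $\int|\psi'|=4$ and $\int|\psi''|=8\pi$. Taylor's formula gives
$$\int|\psi(y-a)-\psi(y)+a\psi'(y)|\,dy\le4\pi a^2 .$$
Put $q_0(x)=\int q(x,y)\psi(y)\,dy$ and $q_1(x)=-\int q(x,y)\psi'(y)\,dy$. Then $|q_0|\le1$, $|q_1|\le4$ and
$$\big|\mathrm E\,q-\langle q_0,\lambda_w\rangle-\varepsilon\langle q_1,(g\lambda)_w\rangle\big|\le4\pi\varepsilon^2 . \tag{B3}$$
Reply with $\langle q_0,1\rangle$. If (B2) holds for $q_0$ and $q_1/4$, the error is at most $\tau/3+4\varepsilon C_2\delta+4\pi\varepsilon^2\le\tau$.

In case 3, put $q_0=\frac12[q(x,1)+q(x,-1)]$ and $q_1=\frac12[q(x,1)-q(x,-1)]$. The left side of (B3) is then zero, and the same reply works.

Whenever the proposed reply is not within $\tau$, return the exact value instead. All replies are then admissible.

*The final error.* Fix the random choices of the algorithm and run it on the proposed replies. Its requests and its output $h$ do not depend on $w$. Clipping $h$ to $[-\varepsilon,\varepsilon]$ cannot increase its excess error, so assume $h=\varepsilon\bar h$ with $|\bar h|\le1$.

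At most $2m^{3c}(2e^{\sqrt m/5}+1)<|W|/2$ directions violate (B2) for $\bar h$ or for a function arising from a request. For every other $w$, the actual run coincides with this one, and
$$\mathrm E(h-f)^2\ge\varepsilon^2\big(\beta-2\langle\bar h,(g\lambda)_w\rangle\big)\ge\varepsilon^2(\beta-2C_2\delta)\ge\varepsilon^2\beta/2 .$$
Averaging over the random choices gives one $w$ for which this holds with probability at least $1/2$. Substituting $\varepsilon$ and $\delta=C_1\rho^{-1/2}$ proves the three bounds. ∎

### B2. The Proposition

Take independent fair signs $\xi_{ji}$ for $1\le j<D$ and $1\le i\le n$. Let $\mathbf e_1,\dots,\mathbf e_D$ be the coordinate vectors, and put
$$\theta=D^{-1/2}\Big(\mathbf e_D+\sum_{j<D}\sum_{i\le n}\xi_{ji}3^{-i}\,\mathbf e_j\Big),$$
so that $|\theta|\le1$. Visit the pairs $(j,i)$ in lexicographic order, with
$$u=3^{-i}\mathbf e_D,\qquad v=\mathbf e_j-\Big(\sum_{l<i}\xi_{jl}3^{-l}\Big)\mathbf e_D,\qquad y=\xi_{ji}.$$
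Then $f=\xi_{ji}+\sum_{l>i}\xi_{jl}3^{i-l}$, so $|y-f|\le1/2$.

Each $y$ is a fair sign independent of everything shown earlier. Any forecaster therefore has mean total squared error at least $T$, and some fixed choice of signs forces at least this value. For that choice, $K\le2DT\,9^n$, so $G=O(Dn)=O(T)$. The total error exceeds $\sigma^2T$ by at least $3T/4\ge c_0G$. ∎
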